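\documentclass[11pt]{amsart}
\usepackage[paper=a4paper,text={147mm,230mm},centering]{geometry}
\usepackage{amsmath,amssymb,tikz}
\usepackage[bookmarks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\newtheorem{corollaryalpha}[theoremalpha]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\CP}{\mathbb{CP}^2}
\newcommand{\CPbar}{\overline{\mathbb{CP}}{}^2}
\DeclareMathOperator{\Wh}{Wh}
\DeclareMathOperator{\lk}{lk}

\begin{document}

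\title{Knots with the same zero surgery and arbitrary slice genera}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every finite list of positive integers is the list of slice genera of a family of knots with trivial Alexander polynomial and a common $0$-surgery. In particular, the $0$-surgery does not determine the slice genus up to any bounded error. Our knots are $\nu^+$-equivalent to $(n,1)$-cables of the trefoil. To prove this we combine the theorem of Kim and Park that $\nu^+$-equivalence passes to satellites with a criterion that determines the $\nu^+$-class of a band sum. The traces of our knots form arbitrarily large families of homeomorphic but pairwise non-diffeomorphic $4$-manifolds.
\end{abstract}

\maketitle

\section{Introduction}

The $0$-surgery $S^3_0(K)$ remembers a great deal about a knot $K\subset S^3$. It determines the Alexander polynomial and, by a theorem of Gabai \cite{Gabai}, the Seifert genus. It does not determine the knot \cite{Brakes,Osoinach}, but Akbulut and Kirby conjectured that it determines the smooth concordance class \cite[Problem 1.19]{Kirby}. How much it knows about the smooth slice genus $g_4(K)$ is a basic question in $4$-dimensional topology. For instance, a slice knot and a non-slice knot with the same $0$-surgery would give an exotic $4$-sphere; see \cite{ManolescuPiccirillo}.

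Yasui \cite{Yasui} disproved the Akbulut--Kirby conjecture by finding knots with the same $0$-surgery and different slice genera. Let $X_0(K)$ be the \emph{trace} of $K$, obtained by attaching a $0$-framed $2$-handle to $B^4$ along $K$. Miller and Piccirillo \cite{MillerPiccirillo} found non-concordant knots with diffeomorphic traces, and Piccirillo \cite{Piccirillo} found such knots with different slice genera. Knots with a common trace have since become a useful tool in the study of concordance; see \cite{DKLT} for a recent application.

In the examples of Yasui and Piccirillo the slice genera differ by one. This difference cannot be increased by taking connected sums, since the $0$-surgery on a connected sum is the union of the exteriors of the summands. It is natural to ask whether there is a universal bound on $|g_4(K)-g_4(K')|$, or on the difference of the Ozsv\'ath--Szab\'o invariants $|\tau(K)-\tau(K')|$, when $S^3_0(K)\cong S^3_0(K')$. The two neighboring questions about $\tau$ have opposite answers. If the $0$-surgeries are only required to be homology cobordant, there is no bound, by work of Cochran, Franklin, Hedden and Horn \cite{CFHH} and Ray \cite{Ray}. If the traces are required to be diffeomorphic, then $|\tau(K)-\tau(K')|\leq 1$, by work of Hayden, Mark and Piccirillo \cite{HMP}; see also \cite{HomWan}. To our knowledge the question for diffeomorphic $0$-surgeries has remained open. Our main result answers it.

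\begin{theoremalpha}\label{thm:A}
For any positive integers $n_1,\dots,n_m$ there are knots $K_1,\dots,K_m$ with trivial Alexander polynomial, whose $0$-surgeries are orientation-preservingly diffeomorphic, such that $g_4(K_i)=\tau(K_i)=n_i$ for every $i$.
\end{theoremalpha}

By Gabai's theorem only finitely many slice genera occur among the knots with a given $0$-surgery. Theorem \ref{thm:A} says that every finite set of positive values does occur. Allowing the value $0$ next to a positive value would disprove the smooth $4$-dimensional Poincar\'e conjecture. Our knots are topologically slice by Freedman's theorem \cite{FreedmanQuinn}, so the differences between their genera are purely smooth.

The proof rests on an idea of Kim and Park \cite{KimPark}. Two knots $J$ and $K$ are \emph{$\nu^+$-equivalent} if $\nu^+(J\#-K)=\nu^+(K\#-J)=0$, where $\nu^+$ is the invariant of Hom and Wu \cite{HomWu}. Kim and Park used the rational homology cobordisms between $0$-surgeries from \cite{CFHH} to show that satellite operations of nonzero winding number preserve this relation. They could therefore replace the trefoil $T_{2,3}$ inside its $(n,1)$-cable $T_{2,3;n,1}$ by a Whitehead double, which kills the Alexander polynomial and keeps $\tau$ and $\Upsilon$. We use the same freedom for a different purpose. We choose a different substitute for the trefoil for each $n_i$, in such a way that the resulting cables acquire a common $0$-surgery after each is band summed with an unknot. The following result controls the effect of this band sum.

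\begin{theoremalpha}\label{thm:B}
Let $A\cup c$ be a two-component link with $c$ unknotted and $\lk(A,c)=0$, and let $A_\pm$ be the image of $A$ under $\pm1$-surgery on $c$. If $A_+$ and $A_-$ are $\nu^+$-equivalent, then every band sum of $A$ and $c$ is $\nu^+$-equivalent to them.
\end{theoremalpha}

Theorem \ref{thm:B} is a close relative of Sato's full-twist inequality \cite{SatoTwist}. The construction is not limited to cables. Call a pattern \emph{unknotted} if it takes the unknot to the unknot.

\begin{theoremalpha}\label{thm:C}
Let $P_1,\dots,P_m$ be unknotted patterns with nonzero winding numbers. There are knots $K_1,\dots,K_m$ with trivial Alexander polynomial, whose $0$-surgeries are orientation-preservingly diffeomorphic, such that $K_i$ is $\nu^+$-equivalent to $P_i(T_{2,3})$ for every $i$.
\end{theoremalpha}

The knots $P_i(T_{2,3})$ have rationally homology cobordant $0$-surgeries by \cite{CFHH}. Thus Theorem \ref{thm:C} turns these cobordisms into diffeomorphisms without changing the $\nu^+$-classes.

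The knots $K_i$ come from a Brunnian link. Producing several knots with a common surgery by blowing down different sublinks of one link is an old idea, found in work of Lickorish \cite{Lickorish} and Kawauchi \cite{Kawauchi}, and it also underlies the RBG links of \cite{ManolescuPiccirillo}. Our links are satellites of Whitehead doubles of iterated Bing doubles. The inductive computation of $\tau$ in Lemma \ref{lem:Z} follows Levine's treatment of such links \cite{LevineBing}.

Pairs of homeomorphic but non-diffeomorphic traces were constructed by Akbulut \cite{Akbulut} and, for every framing, by Yasui \cite{Yasui}. We obtain families of any finite size.

\begin{corollaryalpha}\label{cor:D}
If $n_1,\dots,n_m$ are distinct, the knots in Theorem \ref{thm:A} can be chosen so that:
\begin{enumerate}
\item the traces $X_0(K_1),\dots,X_0(K_m)$ are all homeomorphic, and no two are diffeomorphic;
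\item $K_1,\dots,K_m$ form a basis of a $\Z^m$-summand of the smooth concordance group $\cC$.
\end{enumerate}
\end{corollaryalpha}

We end the introduction with three questions that our method leaves open.

\begin{question}
Can the slice genera of knots with diffeomorphic traces differ by an arbitrarily large amount?
\end{question}
By \cite{HMP}, $\tau$ cannot detect such a difference. Our traces do become diffeomorphic after connected sum with copies of $\CP$; see Proposition \ref{prop:common}.

\begin{question}
Can the topological slice genera of knots with the same $0$-surgery differ by an arbitrarily large amount?
\end{question}
All of our examples have topological slice genus zero.

\begin{question}
Which finite collections of $\nu^+$-classes are represented by knots with a common $0$-surgery?
\end{question}
The correction terms $d(S^3_{\pm1}(K))$ are determined by $S^3_0(K)$ \cite[Proposition 4.12]{OSAbsolute}, so they must agree. We do not know another restriction.

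\section{Background on Heegaard Floer concordance invariants}

This section fixes our conventions and states the results that we quote. Knots are oriented, and everything is smooth unless we say otherwise. We write $-K$ for the reversed mirror image of $K$, and $N(K)$ for a tubular neighborhood of $K$.

\subsection{The invariants $\tau$, $\nu$, $\nu^+$ and $\Upsilon$}
We use only the following formal properties. Here $\Delta\Upsilon'_K(t)$ is the right derivative minus the left derivative of the piecewise linear function $\Upsilon_K$ at $t\in(0,2)$.

\begin{proposition}\label{prop:invariants}
Let $J$ and $K$ be knots.
\begin{enumerate}
\item \cite{OSGenus,OSS} The invariants $\tau$ and $\Upsilon$ are concordance homomorphisms and do not depend on the orientation of the knot. Moreover $\Upsilon_K'(0)=-\tau(K)$, and $\frac t2\Delta\Upsilon'_K(t)\in\Z$.
\item \cite{OSRational,HomWu} The invariant $\nu^+$ is a non-negative concordance invariant. We have $\tau(K)\leq\nu(K)\leq\nu^+(K)\leq g_4(K)$ and $\nu(K)\leq\tau(K)+1$.
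\item \cite{BCG} $\nu^+(J\#K)\leq\nu^+(J)+\nu^+(K)$.
\item \cite{HomWu,OSAbsolute} $\nu^+(K)=0$ if and only if $d(S^3_1(K))=0$. In particular, $\nu^+(K)=0$ if $S^3_1(K)$ bounds an integer homology ball.
\item \cite[Proposition 4.7]{OSS} If $J$ and $K$ are $\nu^+$-equivalent, then $\Upsilon_J=\Upsilon_K$, and hence $\tau(J)=\tau(K)$.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{prop:twist}
Let $c$ be an unknot with $\lk(K,c)=w$, and let $K'$ be the image of $K$ under $+1$-surgery on $c$. Then the Seifert framing of $K$ becomes the framing $-w^2$ of $K'$, and
\[2\tau(K')\geq 2\tau(K)-w^2+|w|.\]
\end{proposition}
\begin{proof}
The first claim is the usual formula for blowing down. The knot $K$ is recovered from $K'$ by $-1$-surgery on an unknot with linking number $\pm w$. Hence $K\#-K'$ bounds a disk in a punctured $\CPbar$ representing $w$ times a generator. The genus bound \cite[Theorem 1.1]{OSGenus} gives $2\tau(K\#-K')+|w|-w^2\leq0$.
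\end{proof}

\subsection{Satellites}
A \emph{pattern} is a knot in the interior of $V=S^1\times D^2$. Let $\Wh$ be the positively clasped Whitehead pattern. We write $\Wh(K,t)$ for the satellite formed using the framing $t$ of $K$, and $\Wh(K)=\Wh(K,0)$.

To \emph{splice} two knots is to glue their oriented exteriors so that the meridian of each is identified with the Seifert longitude of the other. If one of the knots, say $Z$, is unknotted and the other is $J$, the result is $S^3$. We then call the operation \emph{infection} along $Z$ by $J$; it ties the strands passing through $Z$ into $J$. One may infect along all components of an unlink at once. The two choices of signs in the gluing differ by reversing $J$, and this will never matter.

\begin{theorem}[{Kim--Park \cite[Theorems B and C]{KimPark}}]\label{thm:KP}\leavevmode
\begin{enumerate}
\item If $P$ has nonzero winding number and $J$ is $\nu^+$-equivalent to $K$, then $P(J)$ is $\nu^+$-equivalent to $P(K)$.
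\item For $n\geq2$, the function $\Upsilon_{T_{2,3;n,1}}(t)$ equals $-nt$ on $[0,\frac2{n+1}]$ and equals $t-2$ on $[\frac2{n+1},\frac2{n+1}+\epsilon]$ for some $\epsilon>0$.
\end{enumerate}
\end{theorem}
The formula in (2) also holds for $n=1$, where the knot is the trefoil.

\begin{theorem}\label{thm:doubles}\leavevmode
\begin{enumerate}
\item \textup{(Hedden \cite{Hedden})} If $t<2\tau(K)$, then $\tau(\Wh(K,t))=1$.
\item \textup{(Levine \cite{LevineDoubling})} Infecting two components of the Borromean rings by knots with positive $\tau$ turns the third component into a knot with $\tau=1$.
\item \textup{(Sato \cite{SatoGenus})} A genus one knot is $\nu^+$-equivalent to $T_{2,3}$, to $-T_{2,3}$ or to the unknot.
\end{enumerate}
\end{theorem}

By (1) and (3), the knot $\Wh(Y)$ is $\nu^+$-equivalent to $T_{2,3}$ whenever $\tau(Y)>0$. Combining this with Theorem \ref{thm:KP}(1) gives the substitution principle that we need.

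\begin{proposition}\label{prop:substitute}
If $P$ has nonzero winding number and $\tau(Y)>0$, then $P(\Wh(Y))$ is $\nu^+$-equivalent to $P(T_{2,3})$.\qed
\end{proposition}

\subsection{Traces}
The next theorem is used only for Corollary \ref{cor:D}.

\begin{theorem}\label{thm:traces}\leavevmode
\begin{enumerate}
\item \textup{(Boyer \cite{Boyer}; see \cite[Section 3]{ManolescuPiccirillo})} An orientation-preserving homeomorphism $f\colon S^3_0(K)\to S^3_0(K')$ extends to a homeomorphism of traces if $X_0(K)\cup_f-X_0(K')$ has even intersection form.
\item \textup{(Hayden--Mark--Piccirillo \cite[Theorem 1.4]{HMP})} If $X_0(K)$ and $X_0(K')$ are orientation-preservingly diffeomorphic, then $\nu(K)=\nu(K')$.
\end{enumerate}
\end{theorem}

\section{Band sums and proof of Theorem \ref{thm:B}}

Following Sato \cite{SatoTwist}, write $J\preceq K$ if $\nu^+(J\#-K)=0$. This relation is transitive by Proposition \ref{prop:invariants}(2) and (3). By definition, $J$ and $K$ are $\nu^+$-equivalent when $J\preceq K\preceq J$.

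\begin{theoremB}
Let $A\cup c$ be a two-component link with $c$ unknotted and $\lk(A,c)=0$, and let $A_\pm$ be the image of $A$ under $\pm1$-surgery on $c$. If $A_+$ and $A_-$ are $\nu^+$-equivalent, then every band sum of $A$ and $c$ is $\nu^+$-equivalent to them.
\end{theoremB}

We deduce the theorem from a topological lemma, which is proved afterwards.

\begin{lemma}\label{lem:ball}
Let $A\cup c$ be a link with $c$ unknotted and $\lk(A,c)=0$, and let $K$ be a band sum of $A$ and $c$. Then $S^3_1(A_-\#-K)$ and $S^3_1(K\#-A_+)$ bound integer homology balls.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:B}]
By Lemma \ref{lem:ball} and Proposition \ref{prop:invariants}(4), every band sum $K$ satisfies $A_-\preceq K\preceq A_+$. By assumption $A_+\preceq A_-$, and transitivity completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:ball}]
The band gives a pair of pants in $S^3\times[0,1]$ from $K\times0$ to $(A\cup c)\times1$. Attach a $2$-handle along $c\times1$ with framing $-1$, and cap off $c$ with its core. We obtain an annulus from $K$ to $A_-$ in a twice-punctured $\CPbar$. The second homology is generated by the union of a parallel core and a disk bounded by its boundary. Since the framing is $-1$ and $\lk(A,c)=0$, this sphere has intersection number $\pm1$ with the annulus. Now remove a neighborhood of an arc in the annulus joining its two ends. This leaves a disk $\Delta$ in a once-punctured $\CPbar$, which we call $X$, such that $\partial\Delta=A_-\#-K$ and $\Delta$ represents a generator of $H_2(X,\partial X)$.

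Let $X'$ be the exterior of $\Delta$ in $X$. The homology of $(X,X')$ is $\Z$, concentrated in degree $2$. The map $H_2(X)\to H_2(X,X')$ is given by intersection with $\Delta$, so it is an isomorphism. Hence $X'$ is an integer homology ball. Its boundary is $f$-surgery on $\partial\Delta$, where $f$ is the framing that extends over $\Delta$. Attaching a $2$-handle to $X$ along $\partial\Delta$ with framing $f$ closes $\Delta$ to a sphere of square zero. That square is also $f+[\Delta]^2=f-1$, so $f=1$. This proves the first claim.

The second claim is the first claim applied to the reversed mirror image of $A\cup c$, because $(-A)_-=-(A_+)$.
\end{proof}

\section{Construction of the knots and proof of Theorem \ref{thm:C}}

We will build a knot $K_0$ and a Seifert surface for it containing curves $B_1,\dots,B_m$ that form a Brunnian link. The common $0$-surgery is obtained by $0$-surgery on $K_0$ and $+1$-surgery on all the $B_j$. Sliding any one curve $B_k$ over $K_0$ will turn the surgery curves into an unlink, and blowing down this unlink will give $K_k$.

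\subsection{Brunnian links with trees}
We need a version of the Brunnian property that takes account of arcs joining the components.

\begin{definition}
Let $L=L_1\cup\dots\cup L_m$ be a link with $m\geq2$. Let $\Gamma$ be an embedded tree with $m$ leaves that meets $L$ exactly in its leaves, one on each component. The pair $(L,\Gamma)$ is \emph{Brunnian} if, for every $k$, the components $L_j$ with $j\neq k$ bound pairwise disjoint disks whose interiors miss $\Gamma$. These disks may meet $L_k$.
\end{definition}

\begin{example}\label{ex:two}
A link of two unknots, with any arc $\Gamma$ joining them, is a Brunnian pair. Indeed, take a disk bounded by one component and push its intersections with $\Gamma$ off the other end of $\Gamma$.
\end{example}

\begin{example}\label{ex:borromean}
View the Borromean rings as the closure of the pure braid $(\sigma_1\sigma_2^{-1})^3$, and let $\Gamma$ be a tripod joining the three strands in a cross-sectional disk. Deleting any strand leaves the trivial $2$-braid. Its two components bound disjoint disks whose interiors miss the arc of $\Gamma$ joining them. Intersections with the third leg can be pushed off its free end. So this pair is Brunnian.
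\end{example}

Let $(L,\Gamma)$ and $(L',\Gamma')$ be Brunnian pairs. The components $L_1$ and $L_1'$ are unknotted, so splicing them gives $S^3$. Perform the gluing so that the points where $\Gamma$ and $\Gamma'$ meet the two boundary tori are identified to one point $p$. The remaining components, together with the union of the two truncated trees, form the \emph{splice} of the two pairs.

\begin{lemma}\label{lem:splice}
A splice of Brunnian pairs is Brunnian.
\end{lemma}
\begin{proof}
By symmetry, suppose that the omitted component is $L'_k$, with $k\neq1$. The components $L'_j$ with $j\neq1,k$ bound disjoint disks that miss $L_1'$ and whose interiors miss $\Gamma'$. We may assume that these disks lie in the exterior of $L_1'$, so they survive in the splice. Let $C$ be their union with the truncated tree $\Gamma'$. The complex $C$ collapses to $p$.

Identify the spliced sphere with the sphere containing $L$, so that the exterior of $L_1'$ is identified with $N(L_1)$. The components $L_j$ with $j\neq1$ bound disjoint disks whose interiors miss $\Gamma$; in particular, they miss $p$. There is an ambient isotopy, supported near $C$ and fixing the truncated tree $\Gamma$, that shrinks $C$ into an arbitrarily small neighborhood of $p$. Applying its inverse to this second family of disks makes them disjoint from $C$. The two families together are the required disks.
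\end{proof}

\begin{lemma}\label{lem:Z}
For every $m\geq3$ there is a Brunnian pair $(Z,\Gamma_Z)$ with $m$ components that has the following property. For every $k$, infection along all the $Z_j$ with $j\neq k$, by arbitrary knots with positive $\tau$, turns $Z_k$ into a knot with positive $\tau$.
\end{lemma}
\begin{proof}
For $m=3$ use Example \ref{ex:borromean} and Theorem \ref{thm:doubles}(2). Splicing with the Borromean rings increases the number of components by one. By Lemma \ref{lem:splice}, it therefore suffices to show that the property passes from $L$ and $L'$ to their splice.

Suppose that $Z_k$ comes from $L$. Infecting all components of $L'$ other than $L_1'$ turns the exterior of $L_1'$ into the exterior of a knot $Y$ with $\tau(Y)>0$, with the same meridian and Seifert longitude. The combined effect on $Z_k$ is therefore infection along $L_1$ by $Y$, together with the given infections along the other components of $L$. The result has positive $\tau$ by the property of $L$. The case where $Z_k$ comes from $L'$ is symmetric.
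\end{proof}

\subsection{The knots $K_1,\dots,K_m$}\label{sec:knots}
Fix unknotted patterns $P_1,\dots,P_m$ with nonzero winding numbers. By adding patterns to the list we may assume that $m\geq3$. Let $Q_j$ be the composite pattern with $Q_j(K)=P_j(\Wh(K))$. It is unknotted and has winding number zero. Choose a connected Seifert surface $\Sigma_j$ for $Q_j$ in the interior of $V$. Also choose an arc from $\partial V$ to $Q_j$ that misses the interior of $\Sigma_j$.

Take $(Z,\Gamma_Z)$ from Lemma \ref{lem:Z}. Since $m\geq3$, all linking numbers of $Z$ vanish. Identify $V_j=N(Z_j)$ with $V$ using the Seifert framing, and put
\[B_j=Q_j(Z_j)=\partial\Sigma_j\subset V_j.\]
Extend the truncated tree $\Gamma_Z$ by the chosen arcs to a tree $\Gamma$ ending on $B=B_1\cup\dots\cup B_m$. Inserting $Q_j$ is a splice with the two-component link formed by $Q_j$ and the core of $S^3\smallsetminus V$, both of which are unknotted. So $(B,\Gamma)$ is Brunnian by Example \ref{ex:two} and Lemma \ref{lem:splice}.

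Enlarge each $\Sigma_j$ by a small exterior collar, and thicken $\Gamma$ to a disk compatibly with the orientations. The union is an oriented surface $\Sigma$, a boundary connected sum of the enlarged surfaces $\Sigma_j$. Let $K_0=\partial\Sigma$. Removing the interiors of the original $\Sigma_j$ leaves a planar surface $F$ with boundary $K_0\cup B_1\cup\dots\cup B_m$.

For each $k$, let $F_k\subset F$ be a regular neighborhood of the union of the curves $B_j$ with $j\neq k$ and the smallest subtree of $\Gamma$ joining them. Write
\[U_k=\partial F_k=c_k\cup\bigcup_{j\neq k}B_j.\]
The rest of $F$ is a pair of pants $\Pi_k$ with boundary $K_0\cup B_k\cup c_k$; see Figure \ref{fig:F}. Let $c_k'$ be a nearby parallel copy of $c_k$ in $\Pi_k$. We record two facts.
\begin{enumerate}
\item[(a)] The curves $K_0$, $B_j$, $c_k$ and $c_k'$ are null-homologous in $\Sigma$, so their Seifert pairings with all cycles on $\Sigma$ vanish. In particular, their surface framings are their Seifert framings, and any two of them that are disjoint have linking number zero.
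\item[(b)] Each component of $U_k\cup c_k'$ bounds a subsurface of $\Sigma$ disjoint from $V_k$, and so has linking number zero with $Z_k$.
\end{enumerate}

\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=0.9]
\draw[thick,fill=gray!12] (0,0) ellipse (4.2 and 1.7);
\draw[thick,fill=gray!40] (-1.2,0) ellipse (2.2 and 1.05);
\foreach \x/\n in {-2.1/1,-0.3/2,2.5/3}
{\draw[thick,fill=white] (\x,0) circle (0.45); \node at (\x,0) {$B_{\n}$};}
\node at (-1.2,-0.65) {$F_3$};
\node at (1.6,-0.95) {$\Pi_3$};
\node at (1.05,0.65) {$c_3$};
\node at (3.9,1.2) {$K_0$};
\end{tikzpicture}
\caption{The planar surface $F$ for $m=k=3$, drawn abstractly. The surface $F$ is knotted in $S^3$, but each $F_k$ lies in an embedded disk.}
\label{fig:F}
\end{figure}

\begin{lemma}\label{lem:unlink}
The link $U_k\cup c_k'$ is an unlink.
\end{lemma}
\begin{proof}
The curves $B_j$ with $j\neq k$ bound disjoint disks whose interiors miss $\Gamma$. By (a), these disks and $F_k$ induce the same framings on the $B_j$. After shrinking $F_k$ toward its spine and rotating the disks near their boundaries, the union of $F_k$ and the disks is therefore an embedded disk with boundary $c_k$. Adding an exterior collar gives an embedded disk containing $U_k\cup c_k'$. Disjoint simple closed curves in an embedded disk form an unlink.
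\end{proof}

Thus $+1$-surgery on every component of $U_k$ gives $S^3$. We define $K_k$ to be the image of $K_0$ under this surgery.

Let $W$ be obtained from $B^4$ by attaching $2$-handles along $K_0$ with framing $0$ and along $B_1,\dots,B_m$ with framing $+1$. Let $M=\partial W$.

\begin{proposition}\label{prop:common}
For every $k$ there is an orientation-preserving diffeomorphism
\[W\cong X_0(K_k)\mathbin{\#}m\,\CP.\]
In particular $M\cong S^3_0(K_k)$. The spin structure on $M$ induced from $X_0(K_k)$ does not depend on $k$.
\end{proposition}
\begin{proof}
The pair of pants $\Pi_k$ exhibits $c_k$ as a band sum of $B_k$ and a $0$-framed parallel of $K_0$, and it misses the other $B_j$. So a handle slide of $B_k$ over $K_0$ replaces $B_k$ by $c_k$. By (a) the new framing is $+1$. The handles other than $K_0$ are now attached along the $+1$-framed unlink $U_k$, and we blow them down. This turns $K_0$ into $K_k$. Its framing remains $0$, again by (a).

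A spin structure $\mathfrak t$ on the boundary of the $2$-handlebody $W$ is determined by its relative Stiefel--Whitney class
\[w_2(W,\mathfrak t)\in H^2(W,M;\Z/2)\cong H_2(W;\Z/2);\]
see \cite[Section 5.7]{GompfStipsicz}. For the spin structure coming from $X_0(K_k)$, this class is the sum of the $m$ spheres that were blown down. Denoting the class of a handle by its attaching circle, this sum is
\[[c_k]+\sum_{j\neq k}[B_j]=[K_0]+\sum_{j=1}^m[B_j],\]
which does not depend on $k$.
\end{proof}

\begin{proposition}\label{prop:genus}
The knot $K_k$ has trivial Alexander polynomial, and $g_4(K_k)\leq g(\Sigma_k)$.
\end{proposition}
\begin{proof}
Push $U_k$ off $\Sigma$ in the positive normal direction. Then $\Sigma$ survives the surgery as a Seifert surface for $K_k$. By (a), $U_k$ has linking number zero with every cycle on $\Sigma$, so the surgery does not change the Seifert form. Since $\Sigma_j\subset V_j$ and the linking numbers of $Z$ vanish, this form is the orthogonal sum of the Seifert forms of the $\Sigma_j$. Each $B_j=\partial\Sigma_j$ is unknotted, so the Alexander polynomial is trivial.

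For the second claim, leave $U_k$ in its original position. Let $\Pi'_k\subset\Pi_k$ be the pair of pants bounded by $K_0$, $B_k$ and $c_k'$. The surface $\Sigma_k\cup\Pi_k'$ misses $U_k$. It therefore gives a cobordism of genus $g(\Sigma_k)$ from $K_k$ to the image of $c_k'$, and this image is unknotted by Lemma \ref{lem:unlink}.
\end{proof}

\subsection{The $\nu^+$-class of $K_k$}
We first describe what the surgeries on the $B_j$ do to the rest of the link.

\begin{lemma}\label{lem:infection}
Surgery on $B_j$ with framing $+1$ has the same effect as infection along $Z_j$ by a knot $J_j$ with $\tau(J_j)=1$.
\end{lemma}
\begin{proof}
Embed $V=V_j$ in $S^3$ in the standard way, and let $a$ be the core of the complementary solid torus. The curve $B_j$ is unknotted and $\lk(a,B_j)=0$. So after the surgery the ambient manifold is again $S^3$, the curve $a$ becomes a knot $J_j$, and $V$ becomes the exterior of $J_j$. The meridian and the Seifert longitude of $J_j$ are the longitude and the meridian of $V$. Thus the surgery is infection by $J_j$.

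Let $\omega\subset V$ be the Whitehead curve, so that $B_j=P_j(\omega)\subset N(\omega)$. The two components of the Whitehead link $a\cup\omega$ can be exchanged by an isotopy. Hence $a=\Wh(b)$, where $b$ is the core of the solid torus $S^3\smallsetminus N(\omega)$. The curve $b$ is unknotted and $\lk(b,B_j)=\pm w$, where $w\neq0$ is the winding number of $P_j$. Let $b'$ be the image of $b$ after the surgery. Proposition \ref{prop:twist} gives
\[J_j=\Wh(b',-w^2)\qquad\text{and}\qquad 2\tau(b')\geq-w^2+|w|>-w^2.\]
So $\tau(J_j)=1$ by Theorem \ref{thm:doubles}(1).
\end{proof}

We can now prove Theorem \ref{thm:C}, which we restate.

\begin{theoremC}
Let $P_1,\dots,P_m$ be unknotted patterns with nonzero winding numbers. There are knots $K_1,\dots,K_m$ with trivial Alexander polynomial, whose $0$-surgeries are orientation-preservingly diffeomorphic, such that $K_i$ is $\nu^+$-equivalent to $P_i(T_{2,3})$ for every $i$.
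\end{theoremC}
\begin{proof}
By Propositions \ref{prop:common} and \ref{prop:genus}, it remains to identify the $\nu^+$-class of $K_k$. Work in the $3$-sphere obtained by $+1$-surgery on $U_k$, and let $A$ and $c$ be the images of $B_k$ and $c_k'$. The pair of pants $\Pi_k'$ shows that $K_k$ is a band sum of $A$ and $c$. The curve $c$ is unknotted by Lemma \ref{lem:unlink}. By (a), $\lk(A,c)=0$ and the Seifert framing of $c$ is that of $c'_k$.

Let $A_\pm$ and $Y_\pm$ be the images of $B_k$ and $Z_k$ after $+1$-surgery on $U_k$ and $\pm1$-surgery on $c_k'$. By (b), these surgeries take place outside $V_k$ and preserve the Seifert framing of $Z_k$. Hence
\[A_\pm=Q_k(Y_\pm)=P_k(\Wh(Y_\pm)).\]

The curves $c_k$ and $c_k'$ cobound an annulus that induces their Seifert framings and misses $V_k$ and the $B_j$. So $+1$-surgery on $c_k$ and $-1$-surgery on $c_k'$ cancel. Therefore $Y_-$ is the image of $Z_k$ under $+1$-surgery on the $B_j$ with $j\neq k$. Lemmas \ref{lem:infection} and \ref{lem:Z} give $\tau(Y_-)>0$.

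The knot $Y_+$ is obtained from $Y_-$ by $+1$-surgery on $c_k$ followed by $+1$-surgery on $c_k'$. Each of these curves is unknotted when it is used, by Lemma \ref{lem:unlink}, and has linking number zero with the knot, by (b). Proposition \ref{prop:twist} gives $\tau(Y_+)\geq\tau(Y_-)>0$.

By Proposition \ref{prop:substitute}, both $A_+$ and $A_-$ are $\nu^+$-equivalent to $P_k(T_{2,3})$. By Theorem \ref{thm:B}, so is $K_k$.
\end{proof}

\section{Proof of Theorem \ref{thm:A}}

\begin{theoremA}
For any positive integers $n_1,\dots,n_m$ there are knots $K_1,\dots,K_m$ with trivial Alexander polynomial, whose $0$-surgeries are orientation-preservingly diffeomorphic, such that $g_4(K_i)=\tau(K_i)=n_i$ for every $i$.
\end{theoremA}
\begin{proof}
Carry out the construction of Section \ref{sec:knots} with $P_i$ the $(n_i,1)$-cable pattern, which is the core of $V$ when $n_i=1$. The Whitehead curve bounds a genus one surface in $V$. Joining $n_i$ parallel copies of this surface by $n_i-1$ half-twisted bands gives a Seifert surface for $Q_i$ of genus $n_i$, and we take it as $\Sigma_i$. Then $g_4(K_i)\leq n_i$ by Proposition \ref{prop:genus}.

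By the proof of Theorem \ref{thm:C}, the knots $K_i$ have trivial Alexander polynomial and a common $0$-surgery, and $K_i$ is $\nu^+$-equivalent to $T_{2,3;n_i,1}$. Theorem \ref{thm:KP}(2) and Proposition \ref{prop:invariants}(1) and (5) give $\tau(K_i)=n_i$. Since $\tau\leq g_4$, we conclude that $g_4(K_i)=n_i$.
\end{proof}

It remains to check that the same knots satisfy Corollary \ref{cor:D}.

\begin{proof}[Proof of Corollary \ref{cor:D}]
(1) By Proposition \ref{prop:common}, the traces induce the same spin structure on their common boundary $M$. So $X_0(K_i)\cup_M-X_0(K_j)$ is spin, and the traces are homeomorphic by Theorem \ref{thm:traces}(1).

Since $\tau(K_i)=g_4(K_i)=n_i$, Proposition \ref{prop:invariants}(2) gives $\nu(K_i)=n_i$. By Theorem \ref{thm:traces}(2), there is no orientation-preserving diffeomorphism $X_0(K_i)\to X_0(K_j)$ for $i\neq j$. There is no orientation-reversing one either, because $-X_0(K_j)\cong X_0(-K_j)$ and $\nu(-K_j)\leq1-n_j<n_i$.

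(2) By Proposition \ref{prop:invariants}(1), the formula
\[\phi_n(K)=\tfrac1{n+1}\,\Delta\Upsilon'_K\bigl(\tfrac2{n+1}\bigr)\]
defines a homomorphism $\cC\to\Z$; these are the homomorphisms used in \cite{KimPark}. Since $\Upsilon_{K_j}=\Upsilon_{T_{2,3;n_j,1}}$, Theorem \ref{thm:KP}(2) shows that $\phi_{n_j}(K_j)=1$ and that $\phi_n(K_j)=0$ for $n>n_j$. If the $n_i$ are listed in increasing order, the matrix $\bigl(\phi_{n_i}(K_j)\bigr)$ is therefore triangular with ones on the diagonal. Hence $(\phi_{n_1},\dots,\phi_{n_m})\colon\cC\to\Z^m$ takes $K_1,\dots,K_m$ to a basis, and these knots freely generate a direct summand.
\end{proof}

\end{document}
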